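\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\Large\bf A Short Proof of the Oscillator Relations}
\centerline{\Large\bf for Moduli of Sheaves on Surfaces}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

For a smooth complex projective surface $S$, the cohomology groups of the
Hilbert schemes of points on $S$ together form a module over the oscillator
algebra of $H^*(S)$. This was discovered by Nakajima [Na] and Grojnowski [Gr].
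The generators $P_i^\alpha$ act by modifying an ideal sheaf at a single point.
Baranovsky [Ba1, Theorem 4.1] extended the construction to stable sheaves of
any rank $r$ and proved that
$$
[P^\alpha_i,P^\beta_j]=(-1)^{ri-1}\,ri\,\delta_{i+j,0}\,
\langle\alpha,\beta\rangle\,\mathrm{Id}.
$$
We give a short proof of this theorem under the same hypotheses (Theorem 2.1).

The original proof uses the irreducibility of the punctual Quot scheme (see
also [EL]) and refers to Nakajima's argument for the shape of the relations.
Its hard part is the constant $(-1)^{ri-1}ri$, which is an intersection number
of two singular varieties. Baranovsky finds it by means of symmetric functions,
a tangent space analysis, vertex operators and excess intersections on
Grassmannians. In rank one there is a quicker induction, due to Ellingsrud and
Str\o mme [ES]. It uses that the incidence variety is generically finite over
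the Hilbert scheme, and this has no analogue for $r\ge2$. For framed sheaves on
the plane, the torus action and stable envelopes reduce the operators to rank
one [MO, Chapter 12]. On projective surfaces, later work places the oscillator
algebra inside much larger algebras of Hecke operators: see [Ne] for
$K$-theory, [MMSV] for tautological classes and [Pf] for the affine Yangian.

\medskip

Our observation is that the constants are forced by modifications of length
one. Twisting the length one correspondence by a divisor class gives two
operators $e$ and $f$. Commutation with $e$ takes $P_{-i}$ to $-iP_{-i-1}$,
while $[f,e]$ is multiplication by $\pm2c_2$ plus a constant. The usual
$\mathfrak{sl}_2$ computation then determines all the constants from the first
one. The commutators we need all follow from one transversality lemma, and for
$r\ge 2$ the only integrals to evaluate are two integrals over a projective
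bundle on $S$. We assume only standard facts about moduli of sheaves [HL] and
intersection theory [Fu]. In particular, we use neither the rank one theorem
nor the irreducibility of punctual Hilbert or Quot schemes.

Several ingredients are known, although we prove them all here. The support
argument for Proposition 2.2(a) is a form of Nakajima's. In rank one,
Proposition 2.2(b) is a special case of Lehn's formula [Le, Theorem 3.10], and
$e,f$ are two of his Virasoro operators, up to sign. Iterated commutators are
used to define oscillator generators in [SV] and [MMSV]. The argument for
Proposition 2.2(c) is that of [MO, Proposition 18.1.2], and the numbers in
Proposition 2.3 can also be read off from [Pf, Theorem 1.1]. Our final
recursion reduces to that of [ES] when $r=1$. The count in the Appendix is
familiar from commuting varieties [Ba2], [Pr]. The contribution of this note is
to derive these few identities directly, and to show that they suffice.

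\tableofcontents

\section{Moduli spaces.}

Fix a connected smooth complex projective surface $S$ with canonical bundle
$K$, an ample line bundle $H$, a line bundle $L$ and an integer $r\ge1$. As in
[Ba1], we work under the following hypothesis.

\medskip

{\bf Technical Condition.} We have $\gcd(r,L\cdot H)=1$, and either $K$ is
trivial or $K\cdot H<0$.

\medskip

Let $M_n$ be the moduli space of Gieseker $H$-stable torsion-free sheaves of
rank $r$ with determinant $L$ and $c_2=n$, and put $M=\coprod_n M_n$. The
condition has these standard consequences [HL, \S\S1.2, 4.3, 4.5, 4.6, 10.2].

\begin{itemize}
\item Stability is the same as slope stability, so it is preserved when a
torsion-free sheaf is modified at finitely many points. In particular the
vector bundle $F^{**}$ is stable for $F\in M$, and its only endomorphisms are
scalars. Hence sheaves with isomorphic double duals are, unambiguously,
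subsheaves of one bundle.
\item $M_n$ is a projective fine moduli space. It is empty or smooth of pure
dimension $2rn+a$, with $a$ independent of $n$. For a universal sheaf $\F$, the
trace-free part of the relative $\mathcal{E}xt^k(\F,\F)$ is the tangent bundle
if $k=1$, and is zero otherwise.
\end{itemize}

We shall use one chart on the Quot scheme. Let $u,v$ be analytic coordinates on
an open subset of $S$, and let $w_1,\dots,w_r$ be the basis of
$\Oo^{\oplus r}$. Consider the quotients $A$ of $\Oo^{\oplus r}$, supported in
this subset, in which $w_1,uw_1,\dots,u^{m-1}w_1$ is a basis. Each is uniquely
of the form
\begin{equation}\label{chart}
A=\C[u]/(p),\qquad v=g(u),\qquad w_1\mapsto1,\qquad
w_k\mapsto g_k(u)\quad(k\ge2),
\end{equation}
with $p$ monic of degree $m$ and $g,g_k$ of degree less than $m$. The same is
true in families, so the coefficients of $p,g,g_k$ are local coordinates on the
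Quot scheme. Over any base, $A$ is killed by the $m$-th power of the ideal of
the point $(s,s')$ if and only if
\begin{equation}\label{punctual}
p=(u-s)^m,\qquad s'=g(s).
\end{equation}
(For necessity, apply $(u-s)^m$ and $(u-s)^{m-1}(v-s')$ to $1\in A$.)

Call a nonzero sheaf supported at one point {\it curvilinear} if some local
coordinate acts on it as a single Jordan block. After reordering the $w_k$,
every curvilinear quotient lies in a chart (\ref{chart}). By (\ref{punctual}),
the curvilinear quotients of length $m$ at a fixed point form a smooth variety
of dimension $rm-1$.

\begin{lemma}
The quotients of $\Oo^{\oplus r}$ of length $m\ge1$ at a fixed point which are
not curvilinear form a set of dimension at most $rm-2$.
\end{lemma}
{\it Proof.} This is done in the Appendix. \eop

Define the {\it type} $\tau_x(F)$ of $F\in M$ at $x\in S$ to be $0$ if
$(F^{**}/F)_x$ is zero, $1$ if it is curvilinear, and $2$ otherwise. Thus the
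subsheaves of $\Oo^{\oplus r}$ of colength $b$ and type $\tau$ at $x$ depend on
at most $rb-\tau$ parameters. Whenever we consider pairs of sheaves in
$M_n\times M_{n'}$, we write
$$
d=r(n+n')+a=\tfrac12\dim(M_n\times M_{n'}).
$$

\begin{lemma}
Consider the tuples $(F,F',x_1,\dots,x_k)\in M_n\times M_{n'}\times S^k$ such
that the $x_l$ are distinct, and $F,F'$ have the same double dual and agree
away from the $x_l$. Those with prescribed types at the $x_l$ form a set of
dimension at most
$$
d+\sum_{l=1}^k\big(2-\tau_{x_l}(F)-\tau_{x_l}(F')\big).
$$
\end{lemma}
{\it Proof.} Let $G\in M_m$ be the sheaf equal to $F^{**}$ at the points $x_l$
and to $F$ elsewhere. Let $b_l,b'_l$ be the colengths of $F,F'$ in $G$ at
$x_l$. Choosing first $G$, then the points, and then the two subsheaves takes
at most
$$
2rm+a+\sum_l\big(2+rb_l-\tau_{x_l}(F)+rb'_l-\tau_{x_l}(F')\big)
$$
parameters. Now use $n=m+\sum b_l$ and $n'=m+\sum b'_l$. \eop

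By the same count, the sheaves $F$ for which $F^{**}/F$ has length $b>0$ at
some point have codimension at least $rb-1$ in $M_n$. So the general member of
any component of $M$ is locally free if $r\ge2$, and is a twisted ideal sheaf
of distinct points if $r=1$.

\section{Correspondences.}

{\bf Definition.} For $i>0$, let $P_{-i}$ be the relative Quot scheme over
$M\times S$ of triples $(F,F',x)$, where $F'\subset F$ and $F/F'$ has length
$i$ and is killed by $\m_x^i$. Let $P_i$ be the same scheme with $F$ and $F'$
interchanged. For either sign of $i$, denote by $\phi,\psi:P_i\to M$ and
$x:P_i\to S$ the maps giving the first sheaf, the second sheaf and the point.

\medskip

The map $(\phi,\psi)$ is injective, and its image is the subvariety used in
[Ba1]. Let $P_i^\circ\subset P_i$ be the open set where the larger sheaf is
locally free at $x$ and the quotient is curvilinear. Equivalently,
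$\tau_x(F)+\tau_x(F')=1$. By (\ref{chart}) and (\ref{punctual}), the map
$P_i^\circ\to M$ giving the larger sheaf is smooth, and $P_i^\circ$ has
dimension $d+1$. By Lemma 1.2, its complement has dimension at most $d$. Hence
the fundamental $(d+1)$-cycle $[P_i]$ is the closure of $P_i^\circ$.

Cohomology is taken with complex coefficients, and on each $M_n$ it is
identified with homology. For $\alpha\in H^*(S)$, the operator $P_i^\alpha$ on
$\bigoplus_nH^*(M_n)$ is
\begin{equation}\label{op}
P_i^\alpha(\gamma)=\psi_*\big((x^*\alpha\cup\phi^*\gamma)\cap[P_i]\big).
\end{equation}
It maps $H^*(M_n)$ to $H^*(M_{n-i})$. All commutators are graded, and
$\langle\alpha,\beta\rangle=\int_S\alpha\cup\beta$.

\begin{theorem}[Baranovsky]
For all nonzero integers $i,j$ and all $\alpha,\beta\in H^*(S)$,
$$
[P^\alpha_i,P^\beta_j]=(-1)^{ri-1}\,ri\,\delta_{i+j,0}\,
\langle\alpha,\beta\rangle\,\mathrm{Id}.
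$$
\end{theorem}

The proof uses two more operators. Let $\Ll$ be the line bundle on $P_{-1}$
with fiber $F/F'$, and put
$$
\xi=c_1(\Ll)-\tfrac1r\,c_1\big((\phi,x)^*\det\F\big).
$$
The second term makes $\xi$ invariant under twisting $\F$ by a line bundle from
the base. This term does not change when the sheaves are modified at points,
since the determinant does not. Define $e$ and $f$ by formula (\ref{op}) for
$P_{-1}$ and $P_1$ respectively, with $\xi$ in place of $x^*\alpha$.

\begin{prop}
{\rm(a)} There are locally constant functions $\kappa_i$ on $M$ such that
$[P_i^\alpha,P_j^\beta]=\delta_{i+j,0}\langle\alpha,\beta\rangle\,\kappa_i$.

{\rm(b)} For $m\ge1$ we have $[e,P^\alpha_{-m}]=-m\,P^\alpha_{-m-1}$.

{\rm(c)} We have $[f,P^1_{-1}]=0$, and $[f,e]$ is multiplication by a locally
constant function $h$ on $M$.
\end{prop}

\begin{prop}
Put $\varepsilon=(-1)^r$. Then $\kappa_1=-\varepsilon r$, and
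$h=2\varepsilon n+h_0$ on $M_n$, where $h_0$ is a number independent of $n$.
\end{prop}

We prove these propositions in Sections 3 and 4, and first deduce the theorem.

\medskip

{\it Proof of Theorem 2.1.} Put $q_i=P^1_{-i}$ for $i\ge1$, and $q_0=0$. We
claim that
\begin{equation}\label{lower}
[f,q_i]=-\varepsilon\,i\,q_{i-1}\qquad(i\ge1).
\end{equation}
For $i=1$ this is (c). Suppose it holds for $i$. Since
$[h,q_i]=2\varepsilon i\,q_i$, part (b) and the Jacobi identity give
$$
-i\,[f,q_{i+1}]=[f,[e,q_i]]=[h,q_i]+[e,[f,q_i]]
=\varepsilon\big(2i+i(i-1)\big)q_i ,
$$
which is (\ref{lower}) for $i+1$.

Let $\pt\in H^4(S)$ be the class of a point. Taking adjoints in (b) for the
Poincar\'e pairing gives $[f,P_i^{\pt}]=i\,P_{i+1}^{\pt}$. By (a) we have
$[P_i^{\pt},q_{i+1}]=0$. Commuting this identity with $f$, we get
$$
i\,\kappa_{i+1}-\varepsilon\,(i+1)\,\kappa_i=0 .
$$
Hence $\kappa_i=\varepsilon^{i-1}i\,\kappa_1=(-1)^{ri-1}ri$ for $i>0$. The case
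$i<0$ follows by skew-symmetry. \eop

\section{Comparing two compositions.}

In this section we prove Proposition 2.2. Fix $i,j\neq0$. There are two ways to
pass from $F_0\in M_n$ to $F_2\in M_{n-i-j}$ by a step $P_i$ at $x$ and a step
$P_j$ at $y$. They are parametrized by the fiber products
\begin{align*}
Y&=\{(F_0,F_1,y)\in P_j,\ (F_1,F_2,x)\in P_i\},\\
Y'&=\{(F_0,F'_1,x)\in P_i,\ (F'_1,F_2,y)\in P_j\}.
\end{align*}
Let $\rho,\rho'$ be their maps to $X=M_n\times M_{n-i-j}\times S\times S$ which
forget the middle sheaf. From now on $d$ refers to the pair $(F_0,F_2)$.

Intersecting $[P_j]\times[P_i]$ with the diagonal of the middle moduli space
gives a refined intersection class $\eta$ in the Chow group $A_{d+2}(Y)$.
Likewise we get $\eta'\in A_{d+2}(Y')$. These classes represent the two
compositions [Fu, \S\S6.2, 16.1, 19.2]. For instance,
$P_i^\alpha P_j^\beta(\gamma)$ is the push-forward of
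$(x^*\alpha\cup y^*\beta\cup\gamma)\cap\eta$, and for $e$ or $f$ one inserts
the class $\xi$ of the corresponding step.

\begin{lemma}
Over $x\ne y$, the schemes $Y$ and $Y'$ are isomorphic over $X$. Let
$Y^\circ\subset Y$ be the open set where $x\ne y$ and the steps lie in
$P_i^\circ$ and $P_j^\circ$. Let $W\subset Y\times_XY'$ be the closure of the
graph of the isomorphism on $Y^\circ$. Then $W$ has pure dimension $d+2$, and
$$
\eta=\mathrm{pr}_*[W]+R,\qquad \eta'=\mathrm{pr}'_*[W]+R',
$$
where $R$ and $R'$ are $(d+2)$-cycles supported on $x=y$.
\end{lemma}
{\it Proof.} If $x\ne y$, we obtain $F'_1$ by gluing $F_0|_{S\setminus x}$ to
$F_2|_{S\setminus y}$, and $F_1$ in the symmetric way. This works in families
and gives the isomorphism. It takes $Y^\circ$ to the analogous open set
$Y'^\circ$. It also shows that $\rho$ and $\rho'$ are injective over $x\neq y$.

In at least one of $Y$ and $Y'$, the middle sheaf is the larger sheaf of one of
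the two steps. So at least one of $Y^\circ$ and $Y'^\circ$ is the pull-back of
a smooth morphism to a smooth variety, and is smooth of the expected dimension
$d+2$. The other is isomorphic to it. Hence {\it both} intersections are
transversal on these sets, and all multiplicities there are one.

At the remaining points with $x\ne y$, the four types of $F_0,F_2$ at $x,y$ add
up to at least $3$. By Lemma 1.2 these points form a set of dimension at most
$d+1$, which contributes nothing. \eop

Because the double duals have only scalar endomorphisms, we can twist the four
universal sheaves on $W\times S$ by line bundles from $W$ so that the four
inclusions form a commutative square. This does not affect the classes $\xi$.

\medskip

{\it Proof of 2.2(a).} The graded commutator is represented by
$\rho_*\eta-\rho'_*\eta'=\rho_*R-\rho'_*R'$. On the support of this
$(d+2)$-cycle we have $x=y$, and $F_0,F_2$ agree away from $x$. By Lemma 1.2,
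at the general point of each component both sheaves have type $0$ at $x$, so
$F_0=F_2$. Thus the cycle is zero if $i+j\ne0$. If $i+j=0$, it is a linear
combination of the components of $\Delta_{M_n}\times\Delta_S$, and its
coefficients define $\kappa_i$. \eop

{\it Proof of 2.2(b).} Take $i=-1$ and $j=-m$. The commutator is represented by
the $(d+1)$-dimensional class
$$
\rho_*(\xi\cap\eta)-\rho'_*(\xi'\cap\eta'),
$$
where $\xi$ and $\xi'$ come from the line bundles $\Ll=F_1/F_2$ and
$\Ll'=F_0/F'_1$.

The loci $x=y$ in $Y$ and $Y'$ map into $P_{-m-1}$, viewed as a subset of $X$.
Over $P^\circ_{-m-1}$ these maps are injective, because a curvilinear sheaf has
only one subsheaf of each length. As $\dim P^\circ_{-m-1}=d+1$, the cycles $R$
and $R'$ must lie over its complement, which has dimension at most $d$. So they
contribute nothing, and it remains to push forward $(\xi-\xi')\cap[W]$.

On $W$ the natural map $\sigma:F_1/F_2\to F_0/F'_1$ is invertible where
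$x\ne y$. Thus $(\xi-\xi')\cap[W]=-\mathrm{div}(\sigma)$ is supported on $x=y$,
and again only the part over $P^\circ_{-m-1}$ matters. Near this part, describe
$A=F_0/F_2$ by the chart (\ref{chart}). The points of $Y\times_XY'$ are then
given by
\begin{gather*}
p=(u-s)(u-t)^m,\qquad x=(s,g(s)),\qquad y=(t,g(t)),\\
F_1/F_2=(u-t)^mA,\qquad F'_1/F_2=(u-s)A .
\end{gather*}
Those with $s\ne t$ are dense and lie over $Y^\circ$. Hence $W$ is smooth here,
with parameters $F_0,s,t,g,g_k$. The map $\sigma$ sends the generator $(u-t)^m$
of $\Ll$ to $(s-t)^m$ times the generator $1$ of $\Ll'=A/(u-s)A$. So $\sigma$
vanishes to order $m$ along the divisor $s=t$, which maps bijectively to
$P^\circ_{-m-1}$. The push-forward is therefore $-m[P_{-m-1}]$. \eop

{\it Proof of 2.2(c).} Take $i=1$ and $j=-1$, so that $d=\dim M_n$. Where
$F_0\ne F_2$, we must have
$$
F_1=F_0\cap F_2,\qquad F'_1=F_0+F_2 .
$$
On this open set, therefore, $\rho$ and $\rho'$ are injective, and by Lemma 1.2
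the locus $x=y$ has dimension at most $d+1$. So $R$ and $R'$ do not meet this
set. Moreover, on the corresponding part of $W$ the natural maps
$$
F_0/F_1\to F'_1/F_2,\qquad F_2/F_1\to F'_1/F_0
$$
are isomorphisms. They identify the class $\xi$ of each step of $Y$ with that
of the same step of $Y'$.

It follows that the classes in $A_*(M_n\times M_n)_{\mathbb Q}$ representing
$[f,P^1_{-1}]$ and $[f,e]$ vanish off the diagonal. Hence they come from the
diagonal [Fu, Proposition 1.8]. The first has dimension $d+1$, so it is zero.
The second has dimension $d$, so it is a linear combination of the components
of the diagonal. \eop

\section{Two intersection numbers.}

We now prove Proposition 2.3. Since $\kappa_1$ and $h$ are locally constant, it
is enough to apply the commutators to the class of a general point in each
component of $M_n$, and to take degrees.

\medskip

{\it Case $r\ge2$.} Let $U\subset P_{-1}$ be the open set where the larger
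sheaf $E\in M_n$ is locally free on all of $S$. The map $\phi$ is smooth on
$U$. Its fiber over $E$ is the bundle $\PP(E)\to S$ of one-dimensional
quotients, and $\Ll=\Oo(1)$ on it. For $(E,F',x)\in U$, the only enlargement of
$F'$ is $E=F'^{**}$, so $\psi^{-1}\psi(U)=U$. In a first order deformation,
too, the inclusion $F'\subset E$ is recovered from $F'$ by extending across $x$
(Hartogs' theorem). Hence $\psi$ embeds $U$ in $M_{n+1}$, with a normal bundle
$N$ of rank $2r-(r+1)=r-1$.

Since $E$ has no enlargement, $P_1^{\pt}$ and $f$ kill the point class $[E]$.
The self-intersection formula gives
\begin{align*}
\kappa_1(E)&=\deg P_1^{\pt}P_{-1}^1[E]=\int_{\PP(E)}x^*\pt\cdot c_{r-1}(N),\\
h(E)&=\deg fe[E]=\int_{\PP(E)}\xi^2\,c_{r-1}(N).
\end{align*}

We compute $N$ in the $K$-theory of $\PP(E)$, modulo trivial bundles. On
$\PP(E)\times S$ the smaller sheaf has class $E-\A$, where $\A$ is $\Ll$ placed
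on the graph of $x$. Write $\chi$ for the alternating sum of the relative Ext
sheaves. The Koszul complex of the graph gives
$$
\chi(E,\A)=E^*\Ll,\qquad \chi(\A,E)=E\Ll^{-1}K^{-1},\qquad
\chi(\A,\A)=\Oo-T_S+K^{-1}.
$$
Modulo trivial bundles we have $\psi^*T_M=-\chi(E-\A,E-\A)$, and
$T_U=E^*\Ll+T_S$ by the Euler sequence. Subtracting, we find
$$
N=E\Ll^{-1}K^{-1}-K^{-1}.
$$
On a fiber $\PP^{r-1}$ this gives $c(N)=(1-\xi)^r$, so
$\kappa_1=(-1)^{r-1}r$.

By the projective bundle formula, $h(E)$ is a linear combination of
$c_2(E)=n$, $L^2$, $L\cdot K$ and $K^2$, with coefficients depending only on
$r$. To find the coefficient of $n$ we may formally set $c_1(E)=c_1(K)=0$. Then
$\xi^{r+1}=-c_2(E)\,\xi^{r-1}$, and
$$
\xi^2c_{r-1}(N)=(-1)^{r-1}\big(r\,\xi^{r+1}+(r-2)\,c_2(E)\,\xi^{r-1}\big)
=2\varepsilon\,c_2(E)\,\xi^{r-1}.
$$
The coefficient is thus $2\varepsilon$, as required.

\medskip

{\it Case $r=1$.} After twisting by $L^{-1}$ we have
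$M_n=\mathrm{Hilb}^n(S)$. With the universal ideal sheaf as $\F$, we have
$\xi=c_1(\Ll)$. A general $Z\in M_n$ consists of $n$ distinct points. On such
point classes, $P_{-1}^{\pt}$ adds a point and $P_1^1$ removes one in all
possible ways. So $\kappa_1=(n+1)-n=1$.

The fiber $\phi^{-1}(Z)\subset P_{-1}$ is the blow-up $\widetilde S=\PP(I_Z)$
of $S$ along $Z$. Its exceptional divisor $D$ has $D^2=-n$. Since $f[Z]=0$ for
dimension reasons,
$$
h(Z)=\deg fe[Z]=\int_{\widetilde S}\xi\cdot\psi^*\psi_*(\xi\cap[P_{-1}]).
$$
Evaluation of functions at $x$ is a section of $\Ll^{-1}$ on the cycle
$[P_{-1}]$, which vanishes where $x$ lies on the smaller subscheme. Over a
neighborhood of $\psi(\widetilde S)$ at most two points collide. Describe these
two by (\ref{chart}) with $p=(u-s)(u-t)$ and $x=(s,g(s))$. Then the section is
$s-t$, and $\psi$ forgets the order of $s$ and $t$. Hence
$\xi|_{\widetilde S}=-D$, and in this neighborhood $-\psi_*(\xi\cap[P_{-1}])$
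is the divisor of the discriminant $(s-t)^2$ of $p$. That divisor pulls back to
$2D$. Therefore $h(Z)=2D^2=-2n$.

This proves Proposition 2.3. \eop

\section{Appendix: counting punctual quotients.}

{\it Proof of Lemma 1.1.} A quotient $A$ of length $m$ at the origin, together
with a basis of $A$, is described by two commuting nilpotent $m\times m$
matrices $B_1,B_2$ and by $r$ vectors which generate $\C^m$ under them. Since
the vectors generate, different bases give different data. So each quotient
accounts for an $m^2$-dimensional family of data.

If $A$ is not curvilinear, then $B_1$ has $\ell\ge2$ Jordan blocks. Fix one of
the finitely many Jordan types. Then $B_1$ varies in a conjugacy class of
dimension $m^2-\dim C$, where $C$ is the space of matrices commuting with
$B_1$. The matrices which are scalar on each Jordan block form an
$\ell$-dimensional subspace of $C$. The nilpotent elements of $C$ form a closed
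cone meeting this subspace only in $0$, so $B_2$ depends on at most
$\dim C-\ell$ parameters. The quotients in question therefore form a set of
dimension at most
$$
(m^2-\dim C)+(\dim C-\ell)+rm-m^2=rm-\ell\le rm-2. \eqno\Box
$$

\end{document}
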